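\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage,array,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{deflem}[theorem]{Definition-Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\defend}{\null\hfill$\triangle$}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\par\smallskip\noindent}

\begin{document}

\title{Unimodular realizations of the 2-associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give explicit inequalities for a lattice polytope $P_\bn$ whose faces are indexed by Bottman's 2-associahedron $W_\bn$.
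Its normal fan is unimodular: it is isomorphic, lattice included, to the cone complex of metric 2-bracketings.
The forgetful map $W_\bn\to K_r$ becomes a coordinate projection onto the normal fan of Loday's associahedron.
Of the two fans found earlier by Backman, Bottman and Poliakova, one is unimodular but not always polytopal, and the other is polytopal but not unimodular.
We also disprove three natural strengthenings.
The product decompositions of the faces cannot all be made affine.
$W_\bn$ is in general not a secondary polytope, which rules out a possibility suggested by Kerr.
Finally, our theorem does not extend to 3-associahedra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bottman introduced the 2-associahedra $W_\bn$ in \cite{Bo} to index the degenerations of witch curves, that is, of configurations of $r$ vertical lines in the plane with $n_i$ marked points on the $i$-th line.
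These are the domains of the operations expected to relate the Fukaya categories of different symplectic manifolds.
His main theorem \cite[Thm.~4.1]{Bo} says that $W_\bn$, with a least element added, is an abstract polytope, that it has a forgetful map onto the associahedron $K_r$, and that its faces decompose recursively into products of fiber products.
He asked whether $W_\bn$ is a convex polytope and, following a suggestion of Kerr, whether it is a secondary or fiber polytope.

In this paper we construct a lattice polytope $P_\bn$ that is to $W_\bn$ what Loday's polytope \cite{Lo} is to $K_r$.
We then show that three natural ways of asking for more are impossible.

\subsection{Motivation for \texorpdfstring{$P_\bn$}{Pn} from degenerating witch curves}

Look at a nearly degenerate witch curve with resolution $e^t$.
Nearby lines appear fused into one \emph{seam}, and the points on a seam appear as a vertical stack of \emph{clusters}.
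We call what we see a \emph{state}.
As $t$ grows, seams and clusters merge, and we call the whole record a \emph{history}.

The histories of one combinatorial type form a polyhedral cone.
Its coordinates are the times of the mergers, and its lattice points are the histories with integer times.
These cones form the complex of metric 2-bracketings of Backman--Bottman--Poliakova \cite{BBP1}.
The lattice is part of the geometry, since differences of times play the role of logarithms of the gluing parameters in the locally toric charts of Bottman--Oblomkov \cite{BO}.
We call a fan \emph{unimodular} if it is isomorphic to this complex by a map that is linear on cones and matches the lattices.
As $W_\bn$ need not be simple, this is the natural substitute for smoothness.
For $r=1$ the normal fan of Loday's associahedron is unimodular, and its toric varieties form the brick operad of \cite{DSV}.

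The closest earlier results are the following two.
\begin{itemize}
\item The \emph{velocity fan} of \cite{BBP1} is complete and unimodular, and it has a smooth triangulation on the same rays.
It is polytopal when all points lie on one line.
However, Pilaud found that it is not polytopal for $W_{1,1,1}$; see \cite{BBP2}.

\item Backman--Bottman--Poliakova \cite{BBP2} recently announced, with a Lean formalization, that the \emph{barycentric velocity fan} is polytopal.
This fan was found by OpenAI's Astra model, and it exists for all categorical $n$-associahedra.
It settles the question of polytopality, but it gives up the lattice: as noted in \cite{BBP2}, the triangulation is no longer smooth, and for $r=1$ one obtains the secondary fan of a polygon in place of Loday's fan.
\end{itemize}
Thus polytopality alone is not new here.
What is new is a fan that is polytopal and unimodular at once.
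Our proofs use neither of these two results.

We insert the marked points one at a time.
The ways of adding a point to a given history form a line, namely the contour of a planar tree, and we use arclength along the contour as the new coordinate.
On the level of graphs, Backman--Hoang--Poliakova \cite{BHP} showed that deleting the top point of a line is a cylindrical projection, so that its fibers are paths.
Poliakova \cite{Pol} lifts cubical coordinates along towers of such projections for weak orders, where exponential weights like ours also appear.

\subsection{Plan}

Throughout, $N=|\bn|$ and $m=r+N-2$.

\medskip\noindent{\bf\S\ref{sec:hist}:}
We recall $W_\bn$, define states and histories, and describe the cone $\sigma(2T)$ of histories attached to an element $2T\in W_\bn$.

\medskip\noindent{\bf\S\ref{sec:fan}:}
We attach to every state $s$ a vector $\lambda(s)\in\bZ^m$ by counting clusters.
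We show that integrating $\lambda$ identifies the space of histories with $\bR^m$.

\medskip\noindent{\bf\S\ref{sec:poly}:}
We attach to every state an explicit integer $g(s)$.
With $\hat1$ the state in which everything has merged, we set
\begin{equation}\label{eq:P}
P_\bn\coloneqq\bigl\{z\in\bR^m \bigm| \langle\lambda(s),z\rangle\geq g(s)\text{ for all states $s$, with equality for }s=\hat1\bigr\}.
\end{equation}
Our main result is the following.

\medskip\noindent
{\bf Theorem \ref{thm:main}} (Key properties of $P_\bn$).
{\it For all $r\geq1$ and $\bn\in\bZ^r_{\geq0}\setminus\{\mathbf0,(1)\}$, the following hold.
\begin{itemize}
\item[] \textsc{(polytope)} $P_\bn$ is a lattice polytope of dimension $|\bn|+r-3$ whose poset of nonempty faces is $W_\bn$.

\item[] \textsc{(unimodular)} The normal fan of $P_\bn$ is unimodular.
Modulo its lineality space, it has a smooth polytopal triangulation on the same rays, and $P_\bn$ is Delzant at every simple vertex.

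\item[] \textsc{(forgetful)} The projection $\bR^m\to\bR^{r-1}$ maps the normal cone of each face $2T$ onto the normal cone of the face $\pi(2T)$ of Loday's associahedron, and lattice points onto lattice points.
Every nonempty slice of $P_\bn$ on which the last $N-1$ coordinates are constant has Loday's normal fan.
\end{itemize}}

\medskip\noindent
When all points lie on one line, our fan is the velocity fan up to sign.
It therefore specializes to the fans of Loday's associahedron and Forcey's multiplihedron \cite{Fo}.

\medskip\noindent{\bf\S\ref{sec:no}:}
One would like to realize Bottman's recursive property as well, to find a secondary polytope, and to treat all categorical $n$-associahedra.
None of this is possible.
The first two statements below concern all convex realizations of $W_\bn$, unimodular or not.
\begin{itemize}
\item[] \textsc{(no products)}, Thm.~\ref{thm:products}.
Suppose that the lines can be divided into three consecutive groups carrying at least $1$, $1$ and $2$ points.
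Then in every realization, some face that decomposes as $K_4\times K_3$ is not affinely a product.

\item[] \textsc{(not secondary)}, Thm.~\ref{thm:secondary}.
Suppose that the lines can be divided into two consecutive groups carrying at least $2$ points each.
Then $W_\bn$ is not a secondary polytope, a face of one, or a fiber polytope of a product of simplices.

\item[] \textsc{(no third level)}, Thm.~\ref{thm:three}.
There is a 3-associahedron with no polytopal unimodular fan in which the forgetful map is linear.
\end{itemize}

\medskip\noindent{\bf\S\ref{app}:}
We work out the octagon $P_{2,1}$.

\subsection{Future directions}

We leave the following questions open.
\begin{itemize}
\item Thm.~\ref{thm:secondary} covers every $\bn$ except those for which some line has at most one point to its left and at most one to its right.
When all points lie on one line, \cite{BBP2} observes that there is a secondary fan, related to those of Kerr--Palcic \cite{KP}.
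We do not decide the other exceptional cases.

\item The right-hand sides in \eqref{eq:P} are exponentially large.
Is there a unimodular realization with coordinates of polynomial size?

\item Does Thm.~\ref{thm:three} remain true without the condition on the forgetful map?
\end{itemize}

\subsection{Glossary of notation, and conventions}

\begin{center}
\begin{tabular}{l|l|l}
notation & meaning & defined in\\ \hline
$\cH_\bn$ & set of histories & Def.~\ref{def:state}\\
$\sigma(2T)$ & cone of timings of $2T$ & Def.~\ref{def:timing}\\
$\Phi_g$ & integral of a function $g$ along a history & Def.-Lem.~\ref{deflem:local}\\
$\lambda$, $\xi$ & vectors of a state and of a history & Def.~\ref{def:lambda}\\
$\Sigma_\bn$ & the fan & Prop.~\ref{prop:fan}\\
$D^\pm$, $g$ & slopes and right-hand sides & Def.~\ref{def:g}
\end{tabular}
\end{center}

\smallskip
We number the marked points $1,\dots,N$, taking the lines from left to right and each line from bottom to top.
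For a set $B$ of lines, $X_B$ is the set of points on them.
Normal fans consist of outer normal cones, and $\one$ is the all-ones vector.
In the definitions and inductions of \S\S\ref{sec:hist}--\ref{sec:poly} we allow $\bn=(1)$, for which $m=0$.

\section{Histories and some basic properties}
\label{sec:hist}

\subsection{The poset \texorpdfstring{$W_\bn$}{Wn}}

An element of $W_\bn$ is a stable tree-pair $2T=T_b\xrightarrow{f}T_s$ \cite[\S3.1]{Bo}.
We omit the seam vertices of $T_b$, after which the definition reads as follows.
The tree $T_s\in K_r$ is a planar rooted tree with leaves $1,\dots,r$ in which no vertex has exactly one child.
The tree $T_b$ is rooted, its leaves are the marked points, and its other vertices are called \emph{components}.
The map $f$ sends root to root and each marked point to its line, and we say that $\alpha$ lies \emph{over} $f(\alpha)$.
Each component $\alpha$ is of one of two kinds.
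\begin{itemize}
\item A \emph{one-seam} component has at least two children.
They lie over $f(\alpha)$ and are linearly ordered.
\item A \emph{multi-seam} component has at least one child.
Its children lie over children of $f(\alpha)$, and those over the same vertex are linearly ordered.
\end{itemize}

We write $v^+$ for the parent of a vertex $v$.
The \emph{bracket} of $\rho\in T_s$ is the set $B(\rho)$ of leaves descending from it.
The bracket of $\alpha\in T_b$ is the pair $(B(f(\alpha)),C(\alpha))$, where $C(\alpha)$ is the set of marked points descending from $\alpha$.
We compare pairs by inclusion in both entries, so that a child has a strictly smaller bracket than its parent.

Suppose that $B(f(\alpha))$ and $B(f(\beta))$ are nested, and that neither of $\alpha,\beta$ descends from the other.
Their paths to the root enter their first common component through two children over the same vertex.
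The order of these children decides which of $\alpha,\beta$ is \emph{below} the other.
This \emph{vertical order} must agree with the numbering of the points on each line.

By the equivalence of Bottman's two models \cite[\S3.3]{Bo}, we have $2T\leq2T'$ if and only if every bracket of $2T'$ is a bracket of $2T$ and the vertical orders over each $B(\rho)$ agree.
The forgetful map is $\pi(2T)=T_s$.

\subsection{The cone complex of histories}

This subsection describes the complex of \cite{BBP1} in the coordinates we need.

\begin{definition}\label{def:state}
A \emph{state} consists of a partition of $\{1,\dots,r\}$ into intervals, called \emph{seams}, and for each seam $B$ an ordered partition of $X_B$ into nonempty \emph{clusters}.
We list clusters from bottom to top, and the points of each line must appear weakly in their given order.
The \emph{brackets} of a state are its seams $B$ and the pairs $(B,C)$ with $C$ a cluster on $B$.

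We write $s\leq s'$ if every seam of $s$ lies in a seam of $s'$, and if a point that is weakly below another on a seam of $s$ remains so in $s'$.
There is a least state $\hat0$ and a greatest state $\hat1$.

A \emph{history} is a nondecreasing, right-continuous map $H$ from $\bR$ to the states, equal to $\hat0$ for $t\ll0$ and to $\hat1$ for $t\gg0$.
It is \emph{integral} if it jumps only at integers.
The set of histories is $\cH_\bn$.
\defend
\end{definition}

\begin{definition}\label{def:timing}
The \emph{events} of $2T$ are the interior vertices of $T_s$ and the one-seam components.
Let $E$ be the set of events.
Given $(t_v)\in\bR^E$, we put $t_\alpha\coloneqq t_{f(\alpha)}$ for each multi-seam component $\alpha$.
We put $t_v\coloneqq-\infty$ for each leaf and $t_{v^+}\coloneqq+\infty$ for each root.
We call $(t_v)$ a \emph{timing} if $t_v\leq t_{v^+}$ for all vertices of both trees, and a \emph{strict} timing if all these inequalities are strict.
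The timings form a cone $\sigma(2T)\subset\bR^E$, with lattice $\bZ^E$.
\defend
\end{definition}

Descending from $\alpha\in T_b$ through one-seam components, we reach a marked point or a multi-seam component over $f(\alpha)$.
Ascending, we reach a multi-seam component over $f(\alpha)^+$, unless $f(\alpha)$ is the root.
Hence every timing satisfies
\begin{equation}\label{eq:between}
t_{f(\alpha)}\leq t_\alpha\leq t_{\alpha^+}\leq t_{f(\alpha)^+}.
\end{equation}
Strict timings exist: choose increasing times on $T_s$, and then give the one-seam components over each $\rho$ increasing times in $(t_\rho,t_{\rho^+})$.

Call $v$ \emph{alive} at time $t$ if $t_v\leq t<t_{v^+}$.
Each leaf has exactly one living ancestor, possibly itself, and by \eqref{eq:between} $f(\alpha)$ is alive whenever $\alpha$ is.
So the brackets of the living vertices, in their vertical order, form a state.
As $t$ varies, these states form a history.

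\begin{lemma}\label{lem:cones}
\begin{itemize}
\item[(a)] Every history comes from a unique tree-pair, called its \emph{type}, and a unique strict timing.
\item[(b)] The timings of $2T$ correspond bijectively to the histories of type $\geq2T$, and the integer timings to the integral ones.
The relative interiors of the faces of $\sigma(2T)$ are the sets of histories of type $2T'$, for $2T'\geq2T$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Given $H$, take the brackets of the states $H(t)$ as vertices, and put $f(B,C)\coloneqq B$.
Each bracket is present during an interval of time, and its parent is the bracket that contains it when this interval ends.
Suppose that $(B,C)$ appears at a finite time.
If $B$ appears at the same time, the children of $(B,C)$ lie over children of $B$.
Otherwise there are at least two children, all over $B$.
Children over the same seam are present together just before their parent appears, and this orders them.
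We obtain a stable tree-pair, and the times of appearance form a strict timing with history $H$.
Uniqueness holds because under a strict timing every vertex is alive at some time, so all these data can be read from the history.

(b) The history of a timing of $2T$ has as its brackets those of the vertices $v$ with $t_v<t_{v^+}$.
The vertical order over a seam $B$ agrees with that of $2T$, since it can be read from any earliest state with seam $B$.
So the type is $\geq2T$, and it records exactly which defining inequalities of $\sigma(2T)$ are strict.
The timing is determined by the history: $t_v$ is the first time at which the bracket of $v$ is contained in a bracket of $H(t)$.

Conversely, let $H$ have type $\geq2T$, and define $t_v$ by this rule.
Clearly $t_v\leq t_{v^+}$ and $t_{f(\alpha)}\leq t_\alpha$.
Let $\alpha$ be multi-seam, and suppose that $B(f(\alpha))$ lies in a seam of $H(t)$.
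The cluster of a point $p\in C(\alpha)$ at time $t$ belongs to a vertex $\beta$ on the path from $p$ to the root, and $B(f(\beta))\supset B(f(\alpha))$.
Strict descendants of $\alpha$ have smaller sets of lines, so $\beta$ is $\alpha$ or an ancestor of $\alpha$.
Hence $t_\alpha=t_{f(\alpha)}$, and we have a timing.
Its living vertices at time $t$ are the maximal ones whose brackets are contained in brackets of $H(t)$, so its history is $H$.

Every $2T'\geq2T$ occurs, because it has a strict timing.
The claim about integrality follows from the rule for $t_v$.
\end{proof}

From now on we identify timings with their histories.

\begin{deflem}\label{deflem:local}
For a function $g$ on states with $g(\hat0)=0$, define
\[
\Phi_g(H)\coloneqq\int_\bR\bigl(g(\hat1)\,1_{t\geq0}-g(H(t))\bigr)\,dt .
\]
Call $g$ \emph{local} if $g(s)$ is a sum of integer contributions from the brackets of $s$, where that of $B$ depends only on $B$, and that of $(B,C)$ depends only on $B$, $C$ and the set of points of $X_B$ below $C$.
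If $g$ is local, then $\Phi_g$ is given on each $\sigma(2T)$ by a linear form with integer coefficients.
\end{deflem}

\begin{proof}
The set of points below a vertex of $T_b$ is determined by $2T$.
So $g(H(t))$ is a fixed integer combination of the functions $1_{t\geq t_v}-1_{t\geq t_{v^+}}$.
Since $g(\hat0)=0$, it equals $\sum_{v\in E}c_v1_{t\geq t_v}$ for integers $c_v$ with sum $g(\hat1)$.
Thus $\Phi_g=\sum_v c_vt_v$.
\end{proof}

For a state $s$, let $H_s$ be the history that equals $\hat0$ before time $-1$, equals $s$ on $[-1,0)$, and equals $\hat1$ afterwards.
Then
\begin{equation}\label{eq:Hs}
\Phi_g(H_s)=-g(s).
\end{equation}
Decomposing a timing along its level sets shows that $\sigma(2T)$ is generated by the constant timings and the timings with values in $\{-1,0\}$.
The latter are histories of the form $H_s$.

\section{Construction of the fan \texorpdfstring{$\Sigma_\bn$}{Sigma n}}
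\label{sec:fan}

\begin{definition}\label{def:lambda}
For a state $s$, define $\lambda(s)\in\bZ^{r-1}\times\bZ^{N-1}=\bZ^m$ as follows.
For $1\leq i<r$, the $i$-th coordinate is $1$ if lines $i$ and $i+1$ lie in the same seam, and $0$ otherwise.
The other coordinates are indexed by the points $q=2,\dots,N$.
Consider those clusters on the seam of $q$ that contain a point smaller than $q$, and set
\[
\lambda_q(s)\coloneqq2\cdot\#\{\text{such clusters strictly above }q\}+\#\{\text{such clusters containing }q\}.
\]
Each coordinate of $\lambda$ is local, $\lambda(\hat0)=0$, and $\lambda(\hat1)=\one$.
We define
\[
\xi\coloneqq\Phi_\lambda=(x_1,\dots,x_{r-1},y_2,\dots,y_N)\colon\cH_\bn\to\bR^m .
\]
\defend
\end{definition}

Thus $x_i$ is the time at which lines $i$ and $i+1$ fuse.
The coordinate $y_q$ does not depend on the points larger than $q$.
To understand it, we study the deletion of the last point.

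\subsection{The contour of a history}\label{ss:contour}

Suppose that $N\geq2$.
Let $i$ be the line of the point $N$, and let $\bn'$ be the type obtained by deleting this point.
Deleting $N$ from every state defines a map $\cH_\bn\to\cH_{\bn'}$.
Fix $H'\in\cH_{\bn'}$.

A \emph{strand} is a bracket $e=(B,C)$ of $H'$ with $i\in B$.
We write $b_e<d_e$ for the ends of the interval during which it is alive.
The parent of a strand is a strand, so the strands form a subtree of the bubble tree of $H'$ that contains the root.
Those children of $e$ that are strands lie over the same seam, and we list them from top to bottom as $e_1,\dots,e_k$, where $k\geq0$.
The strands with $b_e=-\infty$ are the marked points on line $i$.

\begin{definition}
The \emph{contour of $e$} is defined recursively as the concatenation
\begin{multline*}
\text{upper side of }e,\quad\text{corner }(e,0),\quad\text{contour of }e_1,\quad\text{corner }(e,1),\quad\dots,\\
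\text{contour of }e_k,\quad\text{corner }(e,k),\quad\text{lower side of }e.
\end{multline*}
Each side is a copy of the time interval $(b_e,d_e)$, traversed backwards for the upper side and forwards for the lower side.
Each corner is a single point, with time $b_e$.

The \emph{contour of $H'$} is the contour of the root strand.
If the point $N-1$ lies on line $i$, we stop it at the end of the upper side of that marked point.
\defend
\end{definition}

In either case the first and last sides are infinite and all the others are finite.
So the contour of $H'$, with its arclength, is an oriented copy of $\bR$, divided into sides by finitely many corners.
The sequence of sides and corners depends only on the type of $H'$.

\begin{lemma}\label{lem:contour}
\begin{itemize}
\item[(a)] The histories $H\in\cH_\bn$ that extend $H'$ correspond bijectively to the points of the contour of $H'$.
\item[(b)] The type of $H$ determines, and is determined by, the type of $H'$ together with the side or corner on which $H$ lies.
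\item[(c)] Every function $\Phi_g$ is continuous along the contour.
Let $s^\uparrow,s^\bullet,s^\downarrow$ be obtained from $H'(t)$ by placing $N$ just above, in, or just below the strand $e$.
Except at finitely many times $t$, the derivative of $\Phi_g$ along the contour is $g(s^\uparrow)-g(s^\bullet)$ on the upper side of $e$ and $g(s^\bullet)-g(s^\downarrow)$ on the lower side.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $t_0$ be the first time at which $N$ shares a cluster with another point, and let $e$ be the strand it joins, so that $b_e\leq t_0<d_e$.
From then on, $N$ lies in the living ancestor of $e$.

Just before $t_0$, the point $N$ is a cluster by itself.
By monotonicity it is below the strands that lie above $e$ at time $t_0$, and above those that lie below $e$.
The remaining strands are $e$ itself if $t_0>b_e$, and $e_1,\dots,e_k$ if $t_0=b_e$.
This leaves two positions in the first case, which we match with the two sides of $e$ at time $t_0$.
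It leaves $k+1$ positions in the second case, which we match with the corners of $e$.
The position of $N$ at all earlier times is then forced, because every earlier strand must be on the same side of $N$ as its ancestor just before $t_0$.

Conversely, each such choice gives a nondecreasing family of ordered partitions.
This is a history exactly when $N$ starts above the other points of line $i$.
The contour visits upper children before lower ones, so $N$ starts above a point $p$ of line $i$ exactly when our choice comes before the lower side of $p$.
This is the stopping rule in the definition.

(b) The seams of $H$ are those of $H'$.
Its other brackets are:
\begin{itemize}
\item those of $H'$, other than $e$ and its ancestors;
\item $e$ itself, if and only if $H$ lies on a side;
\item $e$ and its ancestors, with $N$ added;
\item $(B,\{N\})$ for each seam $B\ni i$ that appears before $t_0$.
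\end{itemize}
The seams in the last item are all $B\ni i$ contained in the seam of $e$, except that this seam itself is omitted if $H$ is a corner and $e$ is multi-seam.
The vertical order was described in (a).
All of this depends only on the type of $H'$ and on the side or corner.

Conversely, deleting $N$ from the type of $H$ gives the type of $H'$.
The list above determines $e$ and whether $H$ lies on a side.
The position of $N$ relative to $e$, or to its children, then determines the side or corner.

(c) Moving along a side changes $H(t)$ only for $t$ between the old and new values of $t_0$.
There it changes from $s^\uparrow$ to $s^\bullet$ on an upper side, and from $s^\bullet$ to $s^\downarrow$ on a lower side.
Likewise, by the description in (a), a corner and a point of an adjacent side have the same states outside the interval between their two times.
\end{proof}

\subsection{We prove that \texorpdfstring{$\xi$}{xi} is a bijection}

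Write $\pr\colon\bR^m\to\bR^{m-1}$ for the map that forgets $y_N$.

\begin{proposition}\label{prop:fan}
The map $\xi\colon\cH_\bn\to\bR^m$ is a bijection, and it takes the integral histories onto $\bZ^m$.
The cones $\xi(\sigma(2T))$ form a complete unimodular fan $\Sigma_\bn$, whose face poset is opposite to $W_\bn$ and whose smallest cone is $\bR\one$.
If $N\geq2$, then $\pr$ maps each cone of $\Sigma_\bn$ onto a cone of $\Sigma_{\bn'}$, and its lattice points onto the lattice points of that cone.
\end{proposition}

\begin{proof}
We prove the first sentence by induction on $N$.
For $N=1$, a history is determined by the times $x_i$, and these are arbitrary.

Let $N\geq2$.
Then $\pr\xi(H)=\xi(H')$.
The values of $\lambda_N$ on $s^\uparrow,s^\bullet,s^\downarrow$ are three consecutive integers, in increasing order.
By Lemma~\ref{lem:contour}(c), $y_N$ therefore decreases at unit speed along the contour.
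So it maps the contour bijectively onto $\bR$.

Suppose that $H'$ is integral.
Then $H$ is integral exactly when $t_0\in\bZ$.
Such points are spaced at unit distance along the whole contour, and $y_N$ is an integer at each of them.
They are therefore exactly the points with $y_N\in\bZ$.
This completes the induction.

By Def.-Lem.~\ref{deflem:local}, $\xi$ is linear on each $\sigma(2T)$, and we have just seen that it is injective.
By Lemma~\ref{lem:cones}, the images of these cones are closed under taking faces, have the stated face poset, and have relative interiors that partition $\bR^m$.
So they form a complete fan.
The smallest cone consists of the histories that jump directly from $\hat0$ to $\hat1$, and its image is $\bR\one$.

By Lemma~\ref{lem:contour}(b), $\pr$ maps the histories of each type onto all the histories of one type.
So it maps cones onto cones.
The fiber of a closed cone over a lattice point of its image is a nonempty closed union of sides and corners of an integral history.
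It contains a corner or is the whole line, so it contains a lattice point.
\end{proof}

\section{Key properties of \texorpdfstring{$P_\bn$}{Pn}}
\label{sec:poly}

We first complete the definition \eqref{eq:P} of $P_\bn$.
Fix an integer $M\geq r+N$, and put $K\coloneqq(2M)^{2M}$.
For a set $A$ of points, put $\omega(A)\coloneqq M\sum_{p\in A}2^p$.

\begin{definition}\label{def:g}
Let $s$ be a state.
Set $g_1(s)\coloneqq\sum_B\binom{|B|}2$, the sum over the seams of $s$.

For $2\leq q\leq N$, let $B$ be the seam of $q$, and let $O$ be the set of points smaller than $q$ that are not in $X_B$.
Consider a cluster on $B$ that contains a point smaller than $q$.
Let $C$ be the set of its points that are smaller than $q$, and let $L$ be the set of points smaller than $q$ that lie strictly below it on $B$.
Define
\[
\eta\coloneqq M-|B|-|C|,\qquad
D^+\coloneqq\omega(L)+\omega(C)-\eta,\qquad
D^-\coloneqq\omega(L)+\omega(O)+\eta .
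\]
Let $g_q(s)$ be the sum of $D^++D^-$ over those of these clusters that are strictly above $q$, plus $D^+$ for the one that contains $q$, if there is one.
Finally, set
\[
g\coloneqq\sum_{q=1}^NK^{N-q}g_q .
\]
\defend
\end{definition}

Each $g_q$ is local and does not depend on the points larger than $q$.
Note also that $1\leq\eta\leq M-2$.

\begin{theorem}[Key properties of $P_\bn$]\label{thm:main}
For all $r\geq1$ and $\bn\in\bZ^r_{\geq0}\setminus\{\mathbf0,(1)\}$, the following hold.
\begin{itemize}
\item[] \textsc{(polytope)} $P_\bn$ is a lattice polytope of dimension $|\bn|+r-3$ whose poset of nonempty faces is $W_\bn$.

\item[] \textsc{(unimodular)} The normal fan of $P_\bn$ is the unimodular fan $\Sigma_\bn$.
Modulo $\bR\one$, it has a smooth polytopal triangulation on the same rays, and $P_\bn$ is Delzant at every simple vertex.

\item[] \textsc{(forgetful)} The projection $\bR^m\to\bR^{r-1}$ maps the normal cone of each face $2T$ onto the normal cone of the face $\pi(2T)$ of Loday's associahedron, and lattice points onto lattice points.
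Every nonempty slice of $P_\bn$ on which the last $N-1$ coordinates are constant has Loday's normal fan.
\end{itemize}
\end{theorem}

\begin{proof}
Prop.~\ref{prop:convex} shows that $P_\bn$ is a lattice polytope with normal fan $\Sigma_\bn$.
With Prop.~\ref{prop:fan}, this gives \textsc{(polytope)} and the first sentence of \textsc{(unimodular)}.
The rest is Prop.~\ref{prop:smooth} and Prop.~\ref{prop:forget}.
\end{proof}

The key step is convexity along each contour.
Let $N\geq2$, and put $\phi\coloneqq\Phi_{g_N}\circ\xi^{-1}$.
This function is linear on each cone of $\Sigma_\bn$.

\begin{lemma}\label{lem:fiber}
On every fiber of $\pr$, the function $\phi$ is convex, and its slope changes at every corner.
\end{lemma}

\begin{proof}
We use the notation of \S\ref{ss:contour}.
The data $C,L,O,\eta,D^\pm$ of Def.~\ref{def:g}, for $q=N$, are constant during the life of a strand $e$, and we write $C(e),L(e)$, and so on.
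By the definition of $g_N$,
\[
g_N(s^\bullet)-g_N(s^\uparrow)=D^+(e),\qquad g_N(s^\downarrow)-g_N(s^\bullet)=D^-(e).
\]
Recall that $y_N$ decreases at unit speed along the contour.
By Lemma~\ref{lem:contour}(c), $\partial\phi/\partial y_N$ equals $D^+(e)$ on the upper side of $e$ and $D^-(e)$ on the lower side.
We must show that this slope strictly decreases as the contour passes a corner $(e,j)$.
There are four cases.
Note that $\eta(e_j)>\eta(e)$ for every child $e_j$.

\smallskip\noindent{\bf Case 1: $j=0<k$.}
Points weakly below $e_1$ are weakly below $e$, so $L(e_1)\sqcup C(e_1)\subset L(e)\sqcup C(e)$.
Hence $D^+(e)>D^+(e_1)$.

\smallskip\noindent{\bf Case 2: $0<j<k$.}
We have $L(e_{j+1})\sqcup C(e_{j+1})\subset L(e_j)$.
Since $\eta>0$, this gives $D^-(e_j)>D^+(e_{j+1})$.

\smallskip\noindent{\bf Case 3: $0<j=k$.}
A point strictly below $e$ is either strictly below $e_k$ or not on the seam of $e_k$.
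So $L(e)\sqcup O(e)\subset L(e_k)\sqcup O(e_k)$, and $D^-(e_k)>D^-(e)$.

\smallskip\noindent{\bf Case 4: $j=k=0$.}
Here we use the order in which the points are numbered.
The seam of $e$ contains line $i$, and there are no points to the right of line $i$.
So all points of $O(e)$ lie to the left of this seam, and are smaller than any $p\in C(e)$.
Therefore
\[
\omega(C(e))-\omega(O(e))\geq M\bigl(2^p-(2^p-2)\bigr)=2M>2\eta(e),
\]
which says that $D^+(e)>D^-(e)$.
\end{proof}

\begin{lemma}\label{lem:bound}
On every maximal cone of $\Sigma_\bn$, the entries of the gradient of $\phi$ have absolute value less than $K/2$.
\end{lemma}

\begin{proof}
A maximal cone $\sigma(2T)$ has $m$ events.
List them in an order compatible with a strict timing.
For $1\leq j\leq m$, the function that is $-1$ on the first $j$ events and $0$ on the others is a timing, with history $H_{s_j}$ for some state $s_j$.
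These timings form a basis of $\bZ^E$.
By Prop.~\ref{prop:fan} and \eqref{eq:Hs}, the vectors $\lambda(s_j)$ form a basis of $\bZ^m$, and the gradient $z$ solves $\langle\lambda(s_j),z\rangle=g_N(s_j)$.

The entries of $\lambda$ lie in $[0,2N]$.
Since $0<D^\pm<M2^N$, we have $0\leq g_N\leq2N\cdot M2^N$.
By Cramer's rule, each entry of $z$ has absolute value at most $m!\,(2N)^mM2^N$.
As $m\leq M-2$ and $N\leq M-1$, this is at most $(2M)^{2M-3}<K/2$.
\end{proof}

\begin{proposition}\label{prop:convex}
$P_\bn$ is a lattice polytope with normal fan $\Sigma_\bn$ and support function $h_\bn\coloneqq\Phi_g\circ\xi^{-1}$.
\end{proposition}

\begin{proof}
The function $h_\bn$ is linear on each cone of $\Sigma_\bn$.
By Def.-Lem.~\ref{deflem:local} and Prop.~\ref{prop:fan}, its gradient on each maximal cone is an integer vector.

\step{Step 1: $h_\bn$ is strictly convex across every wall of $\Sigma_\bn$.}
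We use induction on $N$, with $M$ and $K$ fixed.
For $N=1$ we have $h_\bn=\sum_{i<j}\max(x_i,\dots,x_{j-1})$.
This is the support function of Loday's associahedron, whose normal cones are the cones of timings of the trees $T_s$ \cite{Lo,Pos}.

For $N\geq2$ we have
\[
h_\bn=K\cdot h_{\bn'}\circ\pr+\phi .
\]
By Lemma~\ref{lem:contour}(b), each relatively open cone of $\Sigma_\bn$ is swept out by one side or one corner over a relatively open cone of $\Sigma_{\bn'}$.
A side raises the dimension by one and a corner preserves it.
So there are two kinds of walls.

Suppose that the wall is a corner over a maximal cone.
Near an interior point of the wall, $h_{\bn'}\circ\pr$ is linear.
The fibers of $\pr$ cross the wall, and $\phi$ is strictly convex across it by Lemma~\ref{lem:fiber}.

Suppose instead that the wall is a side over a wall of $\Sigma_{\bn'}$.
By induction, the gradients of $h_{\bn'}\circ\pr$ on the two adjacent maximal cones differ by a nonzero integer vector $w$, normal to the wall, with the sign required for convexity.
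The gradients of $\phi$ differ by $cw$ for some $c\in\bR$, and $|c|<K$ by Lemma~\ref{lem:bound}.
The gradients of $h_\bn$ thus differ by $(K+c)w$, with $K+c>0$.

\step{Step 2: We identify the polytope.}
By Step 1, $h_\bn$ is the support function of a polytope with normal fan $\Sigma_\bn$.
Its vertices are the gradients of $h_\bn$, so they are integral.
Every cone of $\Sigma_\bn$ is generated by $\pm\one$ and some of the vectors $\xi(H_s)=-\lambda(s)$.
On these vectors $h_\bn$ takes the values $\pm g(\hat1)$ and $-g(s)$, by \eqref{eq:Hs}.
So the polytope is cut out by \eqref{eq:P}.
\end{proof}

\begin{proposition}\label{prop:smooth}
The fan $\Sigma_\bn/\bR\one$ has a smooth polytopal triangulation on the same rays.
Each of its simplicial cones is smooth.
\end{proposition}

\begin{proof}
We use the standard argument for compressed polytopes.
Order the rays, and perform the star subdivision at each in turn.
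The result is simplicial, polytopal, and has the same rays \cite[\S11.1]{CLS}.

A maximal simplex in the triangulation of a cone $\sigma$ is spanned by the first ray of $\sigma$ and a maximal simplex in a facet of $\sigma$ that does not contain this ray.
The facet is defined by an integral form $t_{v^+}-t_v$.
The ray is generated by a timing with values in $\{-1,0\}$, on which this form must equal $1$.
By induction on $\dim\sigma$, the generators of the simplex form a basis of the lattice in the span of $\sigma$.
A simplicial cone is not subdivided, so it is itself smooth.
\end{proof}

\begin{proposition}\label{prop:forget}
For $1\leq q\leq N$, let $\bn^{(q)}$ be the type obtained by keeping the points $1,\dots,q$.
The projection onto the first $r+q-2$ coordinates maps each cone of $\Sigma_\bn$ onto a cone of $\Sigma_{\bn^{(q)}}$, and lattice points onto lattice points.
Every nonempty slice of $P_\bn$ on which the other coordinates are constant has normal fan $\Sigma_{\bn^{(q)}}$.
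For $q=1$ this is Loday's fan, and the induced map of face posets is $\pi$.
\end{proposition}

\begin{proof}
The first claim follows by iterating Prop.~\ref{prop:fan}.
The normal cone of a slice at a point is the projection of the normal cone of $P_\bn$ at that point.
So the normal fan of the slice consists of cones of $\Sigma_{\bn^{(q)}}$.
Being complete, it is all of $\Sigma_{\bn^{(q)}}$.
For $q=1$, the projection retains exactly the timing of $T_s$.
\end{proof}

In particular, $W_{\bn^{(q)}}$ is the fiber polytope \cite{BS} of a coordinate projection of $P_\bn$.
Of course, every polytope is the fiber polytope of some projection.
The substance of Kerr's suggestion is whether one can start from a standard polytope such as a simplex, and we address this in \S\ref{ss:secondary}.

\section{Three strengthenings that fail}
\label{sec:no}

We now use Bottman's \textsc{(recursive)} property \cite[Thm.~4.1]{Bo}, which expresses the closed face $2T$ of $W_\bn$ as a product of posets.
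There is a factor $K_k$ for each one-seam component with $k$ children.
There is also a factor for each interior vertex $\rho\in T_s$ with $k$ children, namely the fiber product over $K_k$ of one 2-associahedron $W_\bk$ for each multi-seam component over $\rho$.
Here $\bk$ counts the children of that component over each child of $\rho$.

By the \emph{face of a state} $s$ we mean the type of $H_s$.
Suppose that the lines are divided into at least two consecutive groups, the $j$-th carrying at least $k_j\geq1$ points.
Choose a state with these groups as seams and with $k_j$ clusters on the $j$-th seam.
Its face has $W_\bk$ as a factor.
Choosing a vertex in each other factor, we find that
\begin{equation}\label{eq:face}
W_\bk\text{ is a face of }W_\bn .
\end{equation}
We write ordered partitions from bottom to top, with bars between clusters.

\subsection{The faces cannot all be products}

The faces of Loday's associahedron are affinely products, and this underlies the operad of toric varieties in \cite{DSV}.
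One might hope to realize the relative 2-operad of 2-associahedra \cite{BC} in the same way.

\begin{theorem}\label{thm:products}
Suppose that the lines can be divided into three consecutive groups carrying at least $1$, $1$ and $2$ points.
In any convex polytope with face poset $W_\bn$, some face that \textsc{(recursive)} identifies with $K_4\times K_3$ has non-parallel pentagons.
In particular, it is not affinely a product.
\end{theorem}

\begin{proof}
By \eqref{eq:face} we may assume that $\bn=(1,1,2)$ and that the polytope is full-dimensional in $\bR^4$.
Denote the points on the three lines by $a$; $b$; and $c,c$.
For each word $w$ in these four letters, consider the state with one seam whose clusters are single points in the order $w$.
Its face is a facet $F_w\cong K_4\times K_3$, with outer unit normal $u_w$.

Let $x$ be the subword of $w$ on $a,b$, and let $y$ be the subword on $b,c,c$.
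Consider the state in which only lines $1,2$ are fused and the clusters are single points, in the order $x$ on the fused seam.
Its face is a facet, with outer unit normal $v_x$.
Define $v_y$ in the same way using lines $2,3$.
The two pentagons of $F_w$ are its intersections with these two facets.
Their normal cones are $\cone(u_w,v_x)$ and $\cone(u_w,v_y)$.

Suppose that the pentagons are parallel for every $w$.
Then $u_w,v_x,v_y$ always lie in a plane through the origin.
Fix $x,y$ with $v_x\neq-v_y$, and put $\Pi\coloneqq\spn(v_x,v_y)$.
For each $w$ with subwords $x$ and $y$, both normal cones lie in $\Pi$.
At most two 2-dimensional cones of a fan can lie in $\Pi$ and contain the ray of $v_x$.
So there are at most two such words $w$.
If there are two, their four cones form a cycle and cover $\Pi$, so that $\Pi$ contains no further facet normal.

The pair $(x,y)=(ba,bcc)$ comes from the three words $bacc$, $bcac$, $bcca$.
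Hence $v_{bcc}=-v_{ba}$, and so $v_{cbc}\neq-v_{ba}$.
The pair $(ba,cbc)$ comes from the two words $cbac$ and $cbca$.
But $\spn(v_{ba},v_{cbc})$ contains the further facet normal $v_{bcc}$, a contradiction.
\end{proof}

\subsection{\texorpdfstring{$W_\bn$}{Wn} is in general not a secondary polytope}\label{ss:secondary}

We use the following theorem of Billera--Filliman--Sturmfels \cite[\S4]{BFS}.
Modulo lineality, the normal fan of a $d$-dimensional secondary polytope is the chamber complex of a spanning vector configuration $G\subset\bR^d$, the Gale transform.
In particular:
\begin{itemize}
\item for each linearly independent $\tau\subset G$, $\cone\tau$ is a union of cones of the fan;
\item the union of the walls of the fan is the union of these $\cone\tau$ with $|\tau|=d-1$.
\end{itemize}
We draw the normal fan of a 3-polytope as a geodesic graph $\Gamma\subset S^2$.
Its vertices correspond to facets, and its regions are convex spherical polygons.

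\begin{lemma}\label{lem:special}
If $\Gamma$ comes from a 3-dimensional face of a secondary polytope, then there is a set $S\subset S^2$ with these properties.
\begin{itemize}
\item[] \textsc{(straight)} At a vertex outside $S$, every edge of $\Gamma$ continues straight into another edge.
\item[] \textsc{(visible)} The shortest arc between two distinct, non-antipodal points of $S$ lies in $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma$ be the normal cone of the face, and let $w$ lie in its relative interior.
Write $\bar b$ for the image of $b$ in $\bR^d/\spn\sigma\cong\bR^3$.
Then $\Gamma$ is the union of the images of the tangent cones at $w$ of all $\cone\tau\ni w$, with $\tau\subset G$ independent of size $d-1$.

Let $\tau_0\subset\tau$ be the support of $w$.
The tangent cone is $\spn\tau_0+\cone(\tau\setminus\tau_0)$.
Moreover $\sigma\subset\cone\tau_0$, so $|\tau_0|$ is $d-3$, $d-2$ or $d-1$.
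Accordingly, $\tau$ contributes to $\Gamma$ a shortest arc, a half great circle, or a great circle.
Let $S$ be the set of endpoints of these arcs and half circles.
Then \textsc{(straight)} holds.

Every point of $S$ is the direction of $\bar b$ for some $b\in G$.
This is clear for arcs.
For a half circle, the vectors $\bar b$ with $b\in\tau_0$ span the line through its endpoints.
They have a combination with positive coefficients equal to $\bar w=0$, so both directions occur.

Now take distinct, non-antipodal $p,p'\in S$, the directions of $\bar b$ and $\bar b'$.
If some support $\tau_0$ has size $d-3$, then $\tau_0\cup\{b,b'\}$ contributes the arc from $p$ to $p'$.
Otherwise $p$ is an endpoint of a half circle, with support $\tau_0$ of size $d-2$.
Then $\tau_0\cup\{b'\}$ contributes the half circle from $p$ through $p'$.
This proves \textsc{(visible)}.
\end{proof}

\begin{theorem}\label{thm:secondary}
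Suppose that $n_1+\dots+n_k\geq2$ and $n_{k+1}+\dots+n_r\geq2$ for some $k$.
Then $W_\bn$ is not the face poset of a secondary polytope, of a face of a secondary polytope, or of a fiber polytope of a product of simplices.
\end{theorem}

\begin{proof}
By the Cayley trick \cite{HRS}, a fiber polytope of a product of simplices has the face poset of a secondary polytope.
By \eqref{eq:face}, it therefore suffices to show that no realization of $W_{2,2}$ admits a set $S$ as in Lemma~\ref{lem:special}.

\step{Step 1: $\Gamma$ contains a $2\times2$ grid of quadrilateral regions, whose four corners have degree $5$ and whose other five vertices have degree $4$.}
Denote the points on the two lines by $a,a$ and $b,b$.
Consider the nine one-seam states $u|v$ with $u,v\in\{a|b,\ ab,\ b|a\}$.
Their faces are facets.
By \textsc{(recursive)}, the four with four clusters are pentagons $K_4$, the four with three clusters are quadrilaterals $K_3\times W_{1,1}$, and $ab|ab$ is a quadrilateral $W_{1,1}\times W_{1,1}$.

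The vertices of the last facet are indexed by $u,v\in\{a|b,\ b|a\}$.
Each has four events: the fusion of the lines, then two unrelated mergers of pairs, then the final merger.
So its normal cone has four rays, which in cyclic order are $u|v$, $ab|v$, $ab|ab$, $u|ab$.
These four cones form the grid.

\step{Step 2: We derive a contradiction.}
The corners of the grid have odd degree, so they lie in $S$ by \textsc{(straight)}.
At a vertex of degree $4$ outside $S$, opposite edges are collinear.
We also use that a disk in $S^2$ bounded by four geodesic arcs, with interior angles less than $\pi$, is a convex quadrilateral in an open hemisphere.

Suppose that a union of grid regions is such a quadrilateral, and that one of its corners is a corner $p$ of the grid.
The diagonal from $p$ starts into the interior of a region, so it is not contained in $\Gamma$.
By \textsc{(visible)}, \emph{the corner of the quadrilateral opposite to $p$ is not in $S$}.

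Applied to a single region, this shows that the center of the grid is not in $S$.
By \textsc{(visible)} again, the two side midpoints in one region are not both in $S$.
Say that the left midpoint is not in $S$.
Then the two left regions form a convex quadrilateral, so the top and bottom midpoints are not in $S$.
Then the two top regions form a convex quadrilateral, so the right midpoint is not in $S$.
Hence the whole grid is a convex quadrilateral with all four corners in $S$, a contradiction.
\end{proof}

\subsection{The main theorem fails for 3-associahedra}

The categorical 3-associahedra of \cite{BBP1} describe points on lines in parallel planes.
We need only one example.
Take two planes, with lines $1,2$ in the first and line $3$ in the second.
Put one point on each line, labeled like its line.

A \emph{3-state} is a state $s$ of type $(2,1)$, in which planes and lines play the roles of lines and points, together with an ordered partition of the points carried by each cluster of $s$.
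We define \emph{3-histories}, their types and their cones as in \S\ref{sec:hist}.
The triples (seam, cluster of lines, cluster of points) are additional brackets, and the times at which brackets appear are again the linear coordinates.
Forgetting the points maps the 3-histories to $\cH_{2,1}$.

\begin{theorem}\label{thm:three}
No bijection from these 3-histories to $\bR^5$ has all of the following properties:
it is linear on cones and carries them to the normal fan of a polytope;
it takes the integral 3-histories onto $\bZ^5$;
and it takes the fibers of the forgetful map to parallel planes.
\end{theorem}

\begin{proof}
Suppose that there is such a bijection.
Use it to identify the 3-histories with $\bR^5$, and let $h$ be the support function of the polytope.

\step{Step 1: We construct a polygon with three pairwise crossing chords.}
Let $\Pi$ be the fiber over the history that jumps from $\hat0$ to $\hat1$ at time $0$.
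It is a linear plane, and we put $\Lambda\coloneqq\Pi\cap\bZ^5$.
For each of the twelve ordered partitions $w$ of the three points into at least two clusters, let $e_w\in\Lambda$ be the 3-history that shows $w$ on $[0,1)$ and is fully merged afterwards.
The domains of linearity of $h|_\Pi$ are the twelve sectors between these vectors.
So $h|_\Pi$ is the support function of a 12-gon $Q\subset\Pi^*$ with edge normals $e_w$.
The partitions into two clusters give every second edge, in the cyclic order
\begin{equation}\label{eq:six}
12|3,\quad1|23,\quad13|2,\quad3|12,\quad23|1,\quad2|13 .
\end{equation}
In particular, these six edges are pairwise disjoint.

Let $\{i,j,k\}=\{1,2,3\}$.
There is a state $s$ of type $(2,1)$ with clusters $\{i,j\}$ and $\{k\}$.
In the fiber over $H_s$, consider the 3-histories in which point $i$ joins point $j$ from below at a time $t\in[-1,0]$, and point $k$ joins them at a time $t'\geq0$.
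According as $k$ comes from above or below, they form two half-strips.
Each lies in one cone, and they share the segment $t'=0$.
Let $u\in\Lambda$ be the vector of this segment.
Increasing $t'$ by $1$ adds $e_{ij|k}$ in the first half-strip and $e_{k|ij}$ in the second.
The lattice points of the half-strips are those with $t,t'\in\bZ$.
So $(u,e_{ij|k})$ and $(u,e_{k|ij})$ are both bases of $\Lambda$.

The function $h$ is affine on each half-strip, with a gradient in $\Pi^*$.
Since $h$ is subadditive, both gradients lie in $Q$.
Since $h$ is linear on cones, they lie on the edges with normals $e_{ij|k}$ and $e_{k|ij}$, respectively.
They agree on $u$.
The chord of $Q$ that joins them therefore has a primitive direction in $\Lambda^*$ that pairs to $\pm1$ with both normals.
By \eqref{eq:six}, the three chords obtained in this way cross pairwise.

\step{Step 2: No such polygon exists.}
Let $z_a$, for $a\in\bZ/6$, be the ends of the chords in counterclockwise order, and let $e_a$ be the corresponding edge normals.
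Let $c_a\in\Lambda^*$ be the primitive vector pointing along the chord toward $z_a$.
Then $\langle e_a,c_a\rangle=1$, and $z_a-z_{a+3}=\ell_ac_a$, where $\ell_a>0$ is the lattice length of the chord.

Because the chords cross, $\det(c_a,c_{a+1})$ and $\det(c_a,c_{a+2})$ are positive for all $a$.
So $c_a$ is a positive combination of $c_{a-1}$ and $c_{a+1}$.
By integrality, $\langle e_a,c_{a'}\rangle\geq1$ for some $a'\in\{a-1,a+1\}$.
Choose such an $a'$ for each $a$, and write $a\to a'$.

Let $o$ be the crossing point of these two chords, and write $z_a=o+\mu c_a$ and $z_{a'}=o+\mu'c_{a'}$, with $\mu,\mu'>0$.
Since the edges are disjoint, $\langle e_a,z_{a'}\rangle<\langle e_a,z_a\rangle$, which gives $\mu'<\mu$.
So $a\to a'$ and $a'\to a$ cannot both hold.
All six arrows therefore point the same way around $\bZ/6$, say $a\to a+1$.
Adding the inequalities for $a$ and $a+3$ gives $\ell_{a+1}<\ell_a$ for all $a\in\bZ/6$, which is absurd.
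\end{proof}

The obstruction arises because any two of the three lines can fuse first.
In a 2-associahedron, by contrast, the lines to the left of a given line join it in a fixed order.
This is what Case 4 of Lemma~\ref{lem:fiber} exploits.

\appendix

\section{A 2-dimensional example}
\label{app}

Take $\bn=(2,1)$ and $M=5$.
The points $1,2$ lie on the first line and the point $3$ on the second.
Write $[12]$ for the state in which $1$ and $2$ have merged but the lines have not.
All other states in the table have one seam.
The first eight columns are the facets of $P_{2,1}$, in cyclic order.

\begin{center}
\begin{tabular}{c||c|c|c|c|c|c|c|c||c}
$s$ & $[12]$ & $12|3$ & $1|2|3$ & $1|23$ & $1|3|2$ & $13|2$ & $3|1|2$ & $3|12$ & $\hat1$\\ \hline
$\lambda(s)$ & $0,1,0$ & $1,1,0$ & $1,0,0$ & $1,0,1$ & $1,0,2$ & $1,0,3$ & $1,0,4$ & $1,1,2$ & $1,1,1$\\
$g_1(s)$ & 0&1&1&1&1&1&1&1&1\\
$g_2(s)$ & 7&8&0&0&0&0&0&8&8\\
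$g_3(s)$ & 0&0&0&28&40&48&50&30&29
\end{tabular}
\end{center}

\smallskip
The polygon lies in the plane $z_1+z_2+z_3=K^2+8K+29$.
In the coordinates $(z_2-8K,\,z_3)$, its vertices are
\[
(-K,29),\ (0,29),\ (1,28),\ (1,12),\ (-3,8),\ (-15,2),\ (-18,1),\ (-K,1).
\]
This is a Delzant octagon for every integer $K\geq19$, so the value of $K$ used in \S\ref{sec:poly} is far from optimal.
The second coordinates of the vertices are the slopes $D^\pm$ of Lemma~\ref{lem:fiber}.

\end{document}
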